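\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
\newcommand\ps[2]{\left\langle #1,#2\right\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The dichotomy for alternating projections]{A short proof of the
dichotomy in the method of alternating projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Badea, Grivaux and M\"uller on the
rate of convergence of cyclic projections in Hilbert space. It covers the
estimate in terms of the Friedrichs number, the four forms of arbitrarily slow
convergence, and all the equivalent conditions, including those on random
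products. The slow vectors are obtained by walking from the origin to the unit
sphere, in orthogonal steps, inside a convex set.
\end{abstract}
\maketitle

\section{Introduction}
We fix a complex Hilbert space $H$ and $N\ge2$ closed subspaces
$M_1,\dots,M_N$, not all equal, with intersection $M$. The orthogonal
projection onto a closed subspace $S$ is written $P_S$, and we put
$P_j=P_{M_j}$ and $T=P_N\cdots P_1$. A \emph{word} of length $k\ge 1$ is a
product $W=P_{i_k}\cdots P_{i_1}$. It is \emph{full} if each of the indices
$1,\dots,N$ occurs in it.

\subsection{Alternating projections and their rate of convergence}
The powers $T^n$ tend strongly to $P_M$. This is due to von Neumann \cite{vN}
for $N=2$ and to Halperin \cite{Ha} in general. The convergence is either
uniform and geometric, or arbitrarily slow. For this alternative see Bauschke,
Deutsch and Hundal \cite{BDH} when $N=2$. For all $N$ it was obtained
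independently by Deutsch and Hundal \cite{DH} and by Badea, Grivaux and
M\"uller \cite{BGM}.

The version in \cite[Theorems 4.1 and 4.4]{BGM} is particularly precise. It
bounds the geometric rate, characterises the slow case in many ways, and in
that case bounds even the weak orbits $\re\ps{T^nx-P_Mx}{x}$ from below, with
optimal control of $\|x\|$. Its proof draws on general theorems about large
orbits of operators \cite{Mu03,MuBook,BM}.

\subsection{What is proved here}
We prove these two theorems again; they appear below as
Theorems~\ref{thm:qual} and~\ref{thm:quant}. (The separate Banach space results
in Section~2 of \cite{BGM} are neither used nor reproved.) The simplification
comes from the following remark. If $A$ is a contraction, then on the unit
sphere a \emph{lower} bound for $\re\ps{Ax}{x}$ is an \emph{upper} bound for
the seminorm $(\re\ps{x-Ax}{x})^{1/2}$. Upper bounds for seminorms hold at the
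origin, and the triangle inequality lets us keep them while moving outwards.

Apart from textbook operator theory we quote a single result. It is needed only
for condition (2$'$) of Theorem~\ref{thm:qual}, where \cite{BGM} uses it too.

\begin{theorem}[Amemiya and Ando \cite{AA}]\label{thm:AA}
If a sequence $(i_n)$ takes its values in $J\subset\{1,\dots,N\}$ and takes
each value in $J$ infinitely often, then $P_{i_n}\cdots P_{i_1}$ tends in the
weak operator topology to the orthogonal projection onto
$\bigcap_{j\in J}M_j$.
\end{theorem}

\subsection{The meanings of arbitrarily slow convergence}\label{sec:ASC}
Each of the following conditions from \cite{BGM} is required for all $\ep>0$
and all sequences $(a_n)_{n\ge1}$ of positive numbers tending to zero.
\begin{itemize}
\item[(ASC1)] Some $x$ with $\|x\|<\sup_na_n+\ep$ satisfies
$\|T^nx-P_Mx\|\ge a_n$ for all $n$.
\item[(ASC2)] The vectors $x$ such that $\|T^nx-P_Mx\|\ge a_n$ for all large
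$n$ are dense in $H$.
\item[(ASC3)] Some $x\in H$ and $f\in H^*$ satisfy
$\re f(T^nx-P_Mx)\ge a_n$ for all $n$. If $H$ is isometrically a subspace of a
dual Banach space $Z^*$, then $f$ can be taken from $Z$.
\item[(ASCH)] Some $x$ with $\|x\|^2<\sup_na_n+\ep$ satisfies
$\re\ps{T^nx-P_Mx}{x}\ge a_n$ for all $n$.
\end{itemize}
The last clause of (ASC3) is automatic: the natural map $Z\to H^*$ is onto,
because its adjoint is the isometric inclusion of $H=H^{**}$ in $Z^*$.

We have corrected two slips in the statements of \cite{BGM} (arXiv version).
First, (ASCH) and (2$'$) are printed there with $\|x\|$ in place of $\|x\|^2$.
The conclusion forces $\|x\|^2\ge\sup_na_n$, so the printed bound is impossible
when, say, $\sup_na_n=1/4$ and $\ep=1/8$. We shall obtain every value
$\|x\|^2>\sup_na_n$, and hence the printed bound whenever it is possible.
Second, in conditions (9) and (9$'$) the vector must be a unit vector, since
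otherwise $x=0$ works. In (9$'$) it must then be allowed to depend on the
length of the words, because of Halperin's theorem. This is also how these two
conditions are treated in the proof in \cite{BGM}.

\subsection{The Friedrichs number}
The \emph{Friedrichs number} $c$, the \emph{configuration constant} $\kappa$
and the \emph{inclination} $\ell$ are defined in \cite{BGM} by
\[
c=\sup\frac{\sum_{j\ne k}\ps{m_j}{m_k}}{N-1},\qquad
\kappa=\sup\frac{\|\sum_jm_j\|^2}{N},\qquad
\ell=\inf_{x\notin M}\frac{\max_j\dist(x,M_j)}{\dist(x,M)}.
\]
Both suprema run over $m_j\in M_j\cap M^\perp$ with $\sum_j\|m_j\|^2=1$.
Taking only one $m_j$ to be non-zero shows that $c\ge0$.

Section~2 contains the construction of slow vectors. Section~3 relates the
three parameters to products of projections. The two theorems are proved in
Section~4, which ends with a comparison with earlier proofs.

\section{A general theorem on slow weak orbits}
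For the powers of one operator, results of the following kind are due to
M\"uller \cite{Mu03} and to Badea and M\"uller \cite{BM}.

\begin{theorem}\label{thm:slow}
Let $(A_n)_{n\ge1}$ be contractions on $H$, and let $Y$ be a closed subspace of
$H$ such that
\begin{itemize}
\item[(a)] $\liminf_n\re\ps{A_ny}{y}\ge0$ for every $y\in Y$;
\item[(b)] $Y$ contains a weakly null sequence of unit vectors $(v_i)$ with
$\lim_i\|v_i-A_nv_i\|=0$ for every $n$.
\end{itemize}
If $a_n<1$ for all $n$ and $a_n\to0$, then there is a unit vector $x\in Y$ with
$\re\ps{A_nx}{x}\ge a_n$ for all $n$.
\end{theorem}

\begin{proof}
The function $q_n(x)=(\|x\|^2-\re\ps{A_nx}{x})^{1/2}$ is the square root of a
non-negative quadratic form. It is therefore a seminorm, and
$q_n(x)\le\sqrt2\,\|x\|$. The set
\[
\Omega=\{x\in Y:\ \|x\|<1\ \text{ and }\ q_n(x)<\sqrt{1-a_n}\
\text{ for all } n\}
\]
contains $0$. Let $x\in\Omega$, let $t=(1-\|x\|)/2$, and let $F\subset Y$ be a
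finite-dimensional subspace. We claim that $x+tu\in\Omega$ for some unit vector
$u\in Y$ orthogonal to $F$.

For any unit vector $u$ we have $\|x+tu\|<1$ and
$q_n(x+tu)\le q_n(x)+t\,q_n(u)$. By~(a),
\[
\limsup_n\big(q_n(x)+\sqrt2\,t\big)\le\|x\|+\sqrt2\,t<1=\lim_n\sqrt{1-a_n}.
\]
So there is $m$ such that $q_n(x+tu)<\sqrt{1-a_n}$ for all $n>m$, whatever the
unit vector $u$. The inequalities with $n\le m$ are strict at $x$, so they hold
at $x+tu$ once $q_1(u),\dots,q_m(u)$ are small enough. By (b), $P_Fv_i\to0$ and
$q_n(v_i)\to0$ as $i\to\infty$. Hence $u=(v_i-P_Fv_i)/\|v_i-P_Fv_i\|$ proves
the claim for large $i$.

Starting from $x_0=0$, the claim gives points $x_k\in\Omega$ and orthonormal
vectors $u_k$ with
\[
x_{k+1}=x_k+t_ku_k,\qquad t_k=(1-\|x_k\|)/2 .
\]
Since $\sum_{j<k}t_j^2=\|x_k\|^2<1$, the sequence $(x_k)$ converges to some
$x\in Y$, and $t_k\to0$. Thus $\|x\|=1$, and
$1-\re\ps{A_nx}{x}=q_n(x)^2\le1-a_n$ for every $n$.
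\end{proof}

\section{The Friedrichs number and products of projections}
With respect to $H=M\oplus M^\perp$, every word has the form $W=I\oplus W'$, so
that $W-P_M=0\oplus W'$ and $I-W=0\oplus(I-W')$. Replacing $H$ by $M^\perp$ and
$M_j$ by $M_j\cap M^\perp$ affects neither $c,\kappa,\ell$ nor the conditions
of Section~\ref{sec:ASC}. \emph{In this section we therefore assume that
$M=\{0\}$.}

\subsection{Basic estimates}
Define an injective operator $D:H\to H^N$ and a number $\lambda\ge0$ by
\[
Dx=(x-P_1x,\dots,x-P_Nx),\qquad \lambda=\inf_{\|x\|=1}\|Dx\|^2 .
\]

\begin{lemma}\label{lem:basic}
We have $\lambda=(N-1)(1-c)=N(1-\kappa)$ and $\ell^2\le\lambda\le N\ell^2$. If
$W$ is a word of length $k$ and $x\in H$, then
\begin{equation}\label{eq:upper}
\|x-Wx\|\le k\|Dx\| .
\end{equation}
If $W$ is full, then also
\begin{equation}\label{eq:lower}
\|Dx\|^2\le Nk\big(\|x\|^2-\|Wx\|^2\big),
\end{equation}
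and in particular $I-W$ is injective.
\end{lemma}

\begin{proof}
The sum map $V:M_1\oplus\dots\oplus M_N\to H$ has $\|V\|^2=N\kappa=1+(N-1)c$,
by the definitions. Since $VV^*=\sum_jP_j=NI-D^*D$, we also have
$\|V\|^2=N-\lambda$. The comparison with $\ell$ follows from
$\|Dx\|^2=\sum_j\dist(x,M_j)^2$.

Inequality \eqref{eq:upper} follows by induction from
$\|x-P_jy\|\le\|x-P_jx\|+\|x-y\|$. For \eqref{eq:lower}, put $x_0=x$ and
$x_s=P_{i_s}x_{s-1}$. By the Cauchy--Schwarz inequality and Pythagoras'
theorem,
\[
\|x-x_s\|^2\le k\sum_{r=1}^k\|x_{r-1}-x_r\|^2=k\big(\|x\|^2-\|Wx\|^2\big)
\qquad(1\le s\le k).
\]
Each $M_j$ contains some $x_s$, so the right-hand side bounds each
$\dist(x,M_j)^2$.
\end{proof}

Call a sequence of unit vectors $(v_i)$ \emph{almost common} if $Dv_i\to0$.
Such a sequence exists exactly when $\lambda=0$. By the density of $\Ran D^*$
and by \eqref{eq:upper}, it satisfies
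\begin{equation}\label{eq:ac}
v_i\to0\ \text{ weakly},\qquad \|v_i-Wv_i\|\to0\ \text{ for every word } W.
\end{equation}

\subsection{Application to cyclic projections}
\begin{proposition}\label{prop:cyclic}
The powers $T^n$ tend strongly to $0$, and $\|T\|^2\le1-\lambda/N^2$. If
$\lambda=0$, then {\rm(ASC1)}, {\rm(ASC2)}, {\rm(ASC3)} and {\rm(ASCH)} all
hold.
\end{proposition}

\begin{proof}
The norm estimate follows from \eqref{eq:lower} with $W=T$. Applying
\eqref{eq:upper} and \eqref{eq:lower} to the vector $T^nx$ gives
\[
\|T^n(I-T)x\|^2\le N^4\big(\|T^nx\|^2-\|T^{n+1}x\|^2\big)\to0 .
\]
As $T^*$ is a full word, $I-T^*$ is injective and $\Ran(I-T)$ is dense. Hence
$T^n\to0$ strongly.

Let $\lambda=0$. By \eqref{eq:ac}, Theorem~\ref{thm:slow} applies with
$A_n=T^n$ and $Y=H$. For any $r>\sup_na_n$ it gives a unit vector $x$ with
$\|T^nx\|\ge\re\ps{T^nx}{x}\ge a_n/r$ for all $n$. The vector $rx$ yields
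(ASC1), and $\sqrt r\,x$ yields (ASCH) and (ASC3). Given $y\in H$ and $\ep>0$,
the theorem also gives a unit vector $x$ with
\[
\|T^nx\|\ge\min\{1/2,\ (a_n+\|T^ny\|)/\ep\}\qquad(n\ge1).
\]
Then $\|T^n(y+\ep x)\|\ge a_n$ for all large $n$, which proves (ASC2).
\end{proof}

\section{Characterising slow convergence}
In the statements of this section $M$ is again arbitrary.

\subsection{The qualitative theorem}
We keep the numbering of the conditions in \cite[Theorem 4.1]{BGM}. The
essential norm and the essential spectrum are written $\|\cdot\|_e$ and
$\sigma_e$. The letter $K$ stands for a closed subspace of $M^\perp$ of finite
codimension in $M^\perp$.

\begin{theorem}\label{thm:qual}
The conditions below are all equivalent.
\begin{itemize}
\item[(1)] $\Ran(T-I)$ is not closed.
\item[(1$'$)] $\Ran(W-I)$ is not closed, for every full word $W$.
\item[(2)] At least one of {\rm(ASC1), (ASC2), (ASC3), (ASCH)} holds.
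\item[(2$'$)] Given $\ep>0$, positive numbers $a_n\to0$ and any sequence
$(i_n)$ in $\{1,\dots,N\}$, some $x$ with $\|x\|^2<\sup_na_n+\ep$ satisfies
$\re\ps{P_{i_n}\cdots P_{i_1}x-P_Mx}{x}>a_n$ for all $n$.
\item[(3)] $c=1$; equivalently $\kappa=1$; equivalently $\ell=0$.
\item[(4)] For all $\ep>0$ and $K$, some unit vector $x\in K$ has
$\max_j\dist(x,M_j)<\ep$.
\item[(5)] $1\in\sigma(T-P_M)$.
\item[(5$'$)] $1\in\sigma(W-P_M)$ for every word $W$.
\item[(6)] $\|T-P_M\|=1$.
\item[(6$'$)] $\|W-P_M\|=1$ for every full word $W$.
\item[(7)] $\|T-P_M\|_e=1$.
\item[(7$'$)] $\|W-P_M\|_e=1$ for every word $W$.
\item[(8)] $1\in\sigma_e(T-P_M)$.
\item[(8$'$)] $1\in\sigma_e(W-P_M)$ for every word $W$.
\item[(9)] For all $\ep>0$ and $K$, some unit vector $x\in K$ has
$\|Tx-x\|\le\ep$.
\item[(9$'$)] For all $\ep>0$, $K$ and $k$, some unit vector $x\in K$ has
$\|Wx-x\|\le\ep$ for all words $W$ of length at most $k$.
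\item[(10)] For one (equivalently, each) index $j$, the subspace
$\{(x,\dots,x):x\in M_j\}+\bigoplus_{i\ne j}M_i$ of $H^{N-1}$ is not closed.
\item[(11)] $M_1^\perp+\dots+M_N^\perp$ is not closed.
\end{itemize}
\end{theorem}

\begin{proof}
The reduction made in Section~3 preserves every condition; in (10) it only
removes the orthogonal summand $M^{N-1}$. So let $M=\{0\}$. We show that each
condition is equivalent to $\lambda=0$.

\smallskip\noindent\emph{Conditions {\rm(3), (10), (11)}.}
For (3) this is Lemma~\ref{lem:basic}. The space in (11) is $\Ran D^*$. It is
closed exactly when $\Ran D$ is, that is, when $\lambda>0$. The space in (10)
is the orthogonal sum of $\bigoplus_{i\ne j}M_i$ and
$\{(x-P_ix)_{i\ne j}:x\in M_j\}$, and the latter is an isometric copy of
$D(M_j)$. So it is closed exactly when $D$ is bounded below on $M_j$. This
holds if $\lambda>0$. It fails if $\lambda=0$, because $P_jv_i-v_i\to0$ for an
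almost common sequence $(v_i)$.

\smallskip\noindent\emph{If $\lambda>0$, the other conditions fail.}
Here $\ell>0$, which excludes (4). By Proposition~\ref{prop:cyclic},
$\|T\|<1$, so $I-T$ is invertible and $T^n\to0$ geometrically. This excludes
the rest: take $W=T$, $K=H$, $a_n=1/n$ and the cyclic sequence of indices.

\smallskip\noindent\emph{If $\lambda=0$, the other conditions hold.}
Proposition~\ref{prop:cyclic} gives (2). Let $(v_i)$ be almost common and let
$W$ be a word. By \eqref{eq:ac}, $I-W$ is not Fredholm. Hence
$1\in\sigma_e(W)\subset\sigma(W)$ and $1\le\|W\|_e\le\|W\|\le1$, which gives
(5)--(8) and (5$'$)--(8$'$). If $W$ is full, then $I-W$ is injective and not
bounded below, which gives (1) and (1$'$). As $K^\perp$ is finite-dimensional,
$P_Kv_i-v_i\to0$, so the normalised vectors $P_Kv_i$ give (4), (9) and (9$'$).

It remains to prove (2$'$). Put $A_n=P_{i_n}\cdots P_{i_1}$. It suffices to
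find $Y$ as in Theorem~\ref{thm:slow}: we then apply that theorem to $(a_n/r)$
and multiply the resulting vector by $\sqrt{r'}$, where
$\sup_na_n<r<r'<\sup_na_n+\ep$. Let $J$ be the set of indices that occur
infinitely often, let $R$ be the orthogonal projection onto
$\bigcap_{j\in J}M_j$, and choose $m\ge1$ with $i_n\in J$ for $n>m$. By
Theorem~\ref{thm:AA},
\begin{equation}\label{eq:beta}
\beta(y):=\lim_n\re\ps{A_ny}{y}=\re\ps{A_my}{Ry}
\ge\|Ry\|\big(\|Ry\|-\|y-A_my\|\big).
\end{equation}
In view of \eqref{eq:ac}, we need a closed subspace $Y$ which contains an
almost common sequence and on which $\beta\ge0$.

Let $Y_p$ be the spectral subspace of $D^*D$ for the interval $[0,1/p]$. These
subspaces decrease, and they are non-zero since $\lambda=0$. Any sequence of
unit vectors $y_p\in Y_p$ is almost common. So if $\beta\ge0$ on some $Y_p$, we
take $Y=Y_p$. Otherwise we choose the $y_p$ with $\beta(y_p)<0$. Then
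\eqref{eq:beta} gives $\|Ry_p\|<\|y_p-A_my_p\|\to0$. For large $p$, the
normalised vectors $y_p-Ry_p$ thus form an almost common sequence in
$Y=\Ker R$, where $\beta=0$.
\end{proof}

\subsection{The quantitative theorem}
The next statement contains \cite[Theorem 4.4]{BGM}.

\begin{theorem}\label{thm:quant}
{\rm(i)} If $c<1$, then for every $n\ge1$
\[
\|T^n-P_M\|\le\Big(1-\frac{(N-1)(1-c)}{N^2}\Big)^{n/2}
\le\Big(1-\Big(\frac{1-c}{4N}\Big)^2\Big)^{n/2}.
\]
{\rm(ii)} If $c=1$, then $T^n\to P_M$ strongly, and {\rm(ASC1), (ASC2), (ASC3)}
and {\rm(ASCH)} all hold.
\end{theorem}

\begin{proof}
Pass to $M^\perp$ and substitute $\lambda=(N-1)(1-c)$ in
Proposition~\ref{prop:cyclic}. The second inequality in (i) holds because
$0<1-c\le1$.
\end{proof}

\subsection{Comparison with other proofs}
In \cite{BGM}, slow convergence is reached through the location of $\sigma(T)$
\cite{BL}, the Katznelson--Tzafriri theorem \cite{KT}, and separate theorems on
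large orbits and large weak orbits \cite{MuBook,Mu03,Mu05,BM}. Here all of
these are replaced by Theorem~\ref{thm:slow} and
Proposition~\ref{prop:cyclic}. For (2$'$), the reader of \cite{BGM} is asked to
adapt the proof in \cite{BM} to products tending weakly to $P_M$. The argument
after \eqref{eq:beta} is needed only for the remaining case, in which some
index occurs finitely often.

The closest predecessors of Theorem~\ref{thm:slow} are \cite{Mu03,BM}. They
treat power bounded operators, and the idea of adding up orthogonal, almost
fixed vectors comes from there. Those proofs are gliding hump constructions,
which match the terms of a series with blocks of exponents and estimate the
resulting cross terms. For contractions the seminorms $q_n$ make this
unnecessary. No coefficients are prepared in advance, no errors accumulate, and
the optimal norm comes out by itself.

Borodin and Kopeck\'a \cite[Theorem 1]{BK} have a short construction of slow
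vectors, written for greedy algorithms, which uses a series $\sum_k w_k/k$ with
$(w_k)$ orthonormal. It gives lower bounds for the norms of the iterates, but
neither the bound on $\|x\|$ in (ASC1) nor the statements on weak orbits.

The ingredients of Section~3 other than Theorem~\ref{thm:slow} are known, and
were proved above for completeness. The identity $\lambda=(N-1)(1-c)$ is a form
of \cite[Proposition 3.7]{BGM}. Badea and Seifert \cite[Section 3]{BS}, who
refer to Kassabov for it, use it to obtain a rate of the same type as in
Theorem~\ref{thm:quant}(i). The telescoping behind \eqref{eq:lower} is
standard; see \cite{BGM} and \cite[Section 3]{RZ}. The proof of strong
convergence is Kakutani's; see \cite{NS}. The equivalence of (6) and (11) is
due to Bauschke, Borwein and Lewis \cite{BBL}, and the role of almost common
sequences is stressed by Kopeck\'a \cite[Lemma 1.1]{Ko}.

\end{document}
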